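\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, mathrsfs, algpseudocode}
\usepackage[margin=2.7cm]{geometry}
\usepackage[ruled]{algorithm}

\renewcommand{\L}{\mathrel{\mathscr{L}}}
\renewcommand{\H}{\mathrel{\mathscr{H}}}
\newcommand{\R}{\mathrel{\mathscr{R}}}
\newcommand{\D}{\mathrel{\mathscr{D}}}
\newcommand{\J}{\mathrel{\mathscr{J}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Reps}{\mathfrak{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Computing arbitrary finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
East, Egri-Nagy, Mitchell, and P\'eresse reduced computation in a subsemigroup
$S$ of a finite regular semigroup $U$, whose Green's structure is known, to
computation in groups. We give a reduction to orbits of subgroups that applies
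to every finite semigroup and needs no information about $U$ beyond its
multiplication. We also show that, if the $\R$-relation of $U$ can be tested,
then the $\L$-classes need not be enumerated. Membership, factorisation, Green's
relations, and the order of the $\D$-classes are then obtained at a cost
polynomial in the number of generators, the number of $\R$-classes, and the
length of the longest orbit of a subgroup on $\L$-classes. The last parameter is
$1$ for aperiodic semigroups, and the saving can be exponential even for
transformations. Lower bounds show that neither this parameter nor the
$\R$-test can be omitted, that $\R$-classes cannot be replaced by $\D$-classes,
and that the size of $S$ cannot be found at the same cost, unless
$\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite semigroup $S$ is often given to a computer as a list of $m$ generators
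taken from a larger semigroup $U$, such as the transformations of a set or the
matrices over a semiring. To \textit{compute} $S$ is to answer questions about
it: which elements belong to it, how they factorise, and what its Green's
classes are. In general this is hard. Membership is PSPACE-complete for
transformation semigroups \cite{Kozen}, and NP-complete when all their elements
are idempotent \cite{Beaudry, BMT}. The cost of an algorithm is therefore
measured against structural parameters of $S$.

For the exhaustive algorithm of Froidure and Pin \cite{FP} the parameter is
$|S|$, and only the multiplication of $U$ is used. Lallement and McFadden
\cite{LM}, and Linton, Pfeiffer, Robertson, and Ru\v{s}kuc \cite{LPRR}, avoided
listing the elements of a transformation semigroup by working with its
Sch\"utzenberger groups. East, Egri-Nagy, Mitchell, and P\'eresse \cite{EEMP}
extended this approach to any finite regular $U$ in which Green's relations and
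Sch\"utzenberger groups can be computed. Konieczny \cite{Konieczny} treated
binary relations, and Smith \cite[Chapter 2]{Smith} treated further families of
matrices over semirings. These two works allow $U$ to be non-regular.

These non-exhaustive methods have two limitations. They rely on prior knowledge
of the structure of $U$, and they enumerate classes on both sides. In
particular, the main algorithm of \cite[Section 5.5]{EEMP} lists the $r$
classes of the relation $\R$ in $S$, and also the $\ell$ classes of $\L$ in $U$
that meet $S$. For transformations, $\ell$ is the number of images of elements
of $S$.

We address both limitations. Our algorithms use products, equality tests, and
two operations on subgroups of $S$: inversion in the cyclic subgroup belonging to
an element, and the computation of an orbit $xG$ of a subgroup $G$, in the sense
of finding its length and testing membership in it. In the setting of
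\cite{EEMP} these reduce to group computations of the kind used there. Let
$\kappa$ be the largest number of $\L$-classes of $U$ met by one such orbit. It
is at most $\ell$, and at most the order of the largest subgroup of $S$. Our
main result, Theorem~\ref{thm-main}, says the following for \textit{every}
finite $U$.
\begin{itemize}
\item With no further information about $U$, a number of operations polynomial
  in $m$, $r$, and $\ell$ suffices to test membership, factorise elements, decide
  Green's relations, and find the $\R$-classes, the maximal subgroups, and the
  partial order and regularity of the $\D$-classes.
\item If $\R$ can be tested in $U$, then the same tasks require a number of
  operations polynomial in $m$, $r$, and $\kappa$ only.
\item The idempotents and the size of $S$ can be found at a cost polynomial in
  $m$, $r$, and $\ell$. For the size, if $\L$ cannot be tested in $U$, then $\ell$
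  must be replaced by the number of $\L$-classes of $S$.
\end{itemize}
For example, membership in an aperiodic transformation semigroup can be decided
in time polynomial in the size of the input and the \textit{smaller} of the
numbers of $\R$- and $\L$-classes. One would like a bound polynomial in $m$ and
$r$ alone for all semigroups. We show that this is impossible unless
$\mathrm{P}=\mathrm{NP}$, since membership is NP-hard for transformation monoids
with three $\R$-classes. We have not optimised the degrees of our polynomials or
implemented the algorithms.

The main idea is to describe an $\R$-class by a minimal idempotent that fixes its
representative on the right. This idempotent lies in $S$, and so no inverse in
$U$ is required. For $\J$-trivial monoids it is the element
$\operatorname{rfix}(x)$ of \cite{DHST}. We find it by a greedy descent. Greedy
searches of a similar kind have been used for bands \cite{Steindl} and for
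inverse semigroups \cite{FSTW}. What makes the descent possible in general is
Proposition~\ref{prop-cover}, which leaves few candidates for each step. The
enumeration of $\R$-classes by left multiplication and the use of Schreier
generators follow \cite{LPRR, EEMP}.

Section~\ref{sec-prelim} fixes notation, and Section~\ref{sec-theory} contains
the results on which the algorithms rest. In Section~\ref{sec-classes} we carry
out the group operations for particular classes of semigroups, including one
where Green's relations in $U$ are NP-hard. The algorithms and the main theorem
are in Section~\ref{sec-alg}. The examples in Section~\ref{sec-examples} give the
exponential saving and the lower bounds.

\section{Mathematical prerequisites}\label{sec-prelim}

By adjoining an identity, we may suppose that $U$ is a finite monoid and that $S$
is the submonoid generated by a set $X$ of size $m$. We use the same symbol for a
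word over $X$ and its value in $S$. Functions are composed from left to right.

We write $x\leq_{\L}y$, $x\leq_{\R}y$, and $x\leq_{\J}y$ when $x$ lies in $Sy$,
$yS$, and $SyS$, respectively. Green's relations $\L,\R,\H,\D,\J$ and their
classes $L_x,R_x,H_x,D_x$ refer to $S$, unless they carry the superscript $U$.
The relation $\L$ is a right congruence, $\R$ is a left congruence, and
${\D}={\J}$. Finite monoids are \textit{stable}: if $x\leq_{\L}y$ and $x\J y$,
then $x\L y$, and dually. See \cite[Appendix A]{RS} for these facts. A monoid is
\textit{aperiodic} if its subgroups are trivial, and a \textit{band} if its
elements are idempotent.

We denote the idempotent power of $x$ by $x^\omega$, and the inverse of
$x^\omega x$ in the group $H_{x^\omega}$ by $x^{\omega-1}$. Thus
$xx^{\omega-1}=x^{\omega-1}x=x^\omega$. We say that $s$ \textit{fixes} $x$ if
$xs=x$.

\begin{lem}\label{lem-basic}
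Let $e,f\in S$ be idempotents. Then the following and their duals hold:
\begin{enumerate}[\rm (a)]
\item for $x\in S$, we have $x\leq_{\L}e$ if and only if $xe=x$; moreover each of
  $e\L f$ and $e\L^U f$ is equivalent to $ef=e$ and $fe=f$;
\item for $s\in eSe$, the conditions $s\in H_e$, $s\J e$, and $s^\omega=e$ are
  equivalent, and if they fail then $s^\omega<_{\L}e$;
\item $\L^U$-related elements are fixed by the same elements, and if $xs\L^U x$
  then $xs^\omega=x$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) and the first assertion of (c) are immediate. The equivalences in (b)
follow from stability, and $s^\omega\L e$ would give $e=es^\omega=s^\omega$. If
$xs\L^Ux$, then $xs^k\L^Ux$ for all $k$. Since $s^\omega$ fixes $xs^\omega$, it
also fixes $x$.
\end{proof}

A \textit{link} from an idempotent $f$ to an idempotent $e$ is a pair
$(u,v)\in fSe\times eSf$ with $uv=f$ and $vu=e$. Links can be reversed and
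composed. The components of a link from $e$ to itself lie in $H_e$.

The parameters in our bounds are $m$ and
\[
r=|S/{\R}|,\qquad \ell=|\{L^U_x:x\in S\}|,\qquad
\kappa=\max_{e=e^2\in S,\ x\in Se}|\{L^U_{xh}:h\in H_e\}|.
\]
Clearly $\kappa\leq\ell\leq|S/{\L}|$, and $\kappa=1$ if $S$ is aperiodic.

\section{From regular semigroups to arbitrary finite semigroups}
\label{sec-theory}

\subsection{Minimal idempotents}

An idempotent $e\in S$ is \textit{minimal for} $y\in U$ if it fixes $y$ and no
idempotent $f<_{\L}e$ of $S$ fixes $y$. Such an idempotent exists, since $1$
fixes $y$.

\begin{prop}\label{prop-minimal}
Let $e$ be minimal for $x\in S$. Then:
\begin{enumerate}[\rm (a)]
\item $R_x\cap Se=xH_e$;
\item if $f$ is minimal for an element of $R_x$, then $e\D f$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $y\in R_x$ is fixed by an idempotent $f\in S$. Then $y=xs$ and
$x=yt$ for some $s\in eSf$ and $t\in fSe$. The idempotent $(st)^\omega$ fixes
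$x$, so it equals $e$ by Lemma~\ref{lem-basic}(b) and minimality. Hence
$e\leq_{\J}s\leq_{\J}f$, and (b) follows by symmetry. Taking $f=e$ gives
$s\in H_e$, and so $R_x\cap Se\subseteq xH_e$. The other inclusion is clear.
\end{proof}

To test whether $e$ is minimal for an element, it suffices to try the idempotents
immediately below $e$ in $\leq_{\L}$. The next proposition shows that each of
these is one generator away from an element for which $e$ is minimal. By
Proposition~\ref{prop-minimal}(a), the latter elements lie in at most $r$ orbits
of $H_e$.

\begin{prop}\label{prop-cover}
Let $g<_{\L}e$ be idempotents, and suppose that no idempotent $f$ satisfies
$g<_{\L}f<_{\L}e$. Then there are $t\in S$ and $a\in X$ such that $e$ is minimal
for $t$, $t>_{\J}g$, and $at\L g$.
\end{prop}
\begin{proof}
Write $g=a_n\cdots a_1e$ with $a_j\in X$, and put $t_j=a_j\cdots a_1e$. The
idempotent $e$ fixes every $t_j$. It is minimal for $t_0=e$ but not for $t_n=g$.
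Let $j$ be least such that $e$ is not minimal for $t_j$. Some idempotent
$f<_{\L}e$ fixes $t_j$, and so $g\leq_{\L}t_j\leq_{\L}f<_{\L}e$. By hypothesis
$t_j\L g$. Since $e$ is minimal for $t=t_{j-1}$, the idempotent $g$ does not fix
$t$. Thus $g<_{\L}t$, and $g<_{\J}t$ by stability.
\end{proof}

\subsection{Regular classes}

A \textit{frame} at an idempotent $e$ is a set $C\subseteq L_e$ with $e\in C$ and
$CH_e=L_e$, together with an element $\ov c\in eS$ satisfying $\ov cc=e$ for each
$c\in C$. Part (a) of the next proposition is a form of Schreier's Theorem
(cf.\ \cite[Section 2]{EEMP}).

\begin{prop}\label{prop-frame}
Let $C$ be a frame at $e$, and let $t\in S$. Then:
\begin{enumerate}[\rm (a)]
\item $H_e$ is generated by $\{\ov dac:a\in X,\ c,d\in C\}\cap H_e$;
\item $t\geq_{\J}e$ if and only if $h=\ov dtc$ lies in $H_e$ for some
  $c,d\in C$;
\item in that case, if $v=h^{-1}\ov dt$, then $f=cv$ is an idempotent and $(c,v)$
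  is a link from $f$ to $e$; moreover $t\J e$, $t\L f$, and $tf=t$ are
  equivalent.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{(a).} Let $h=a_n\cdots a_1e\in H_e$ with $a_j\in X$ and $h\neq e$. Each
$a_j\cdots a_1e$ lies in $L_e$, so it equals $c_jh_j$ with $c_j\in C$ and
$h_j\in H_e$. We may take $c_0=c_n=h_0=e$ and $h_n=h$. Then
$\ov{c_j}a_jc_{j-1}=h_jh_{j-1}^{-1}\in H_e$, and $h$ is the product of these
elements.

\textbf{(b).} If $e=sts'$, then $s'e$ and $ts'e$ lie in $L_e$. Write $s'e=cg$ and
$tcg=dg'$ with $c,d\in C$ and $g,g'\in H_e$. Then $\ov dtc=g'g^{-1}$. The converse
is clear.

\textbf{(c).} We have $vc=e$, $ce=c$, and $ev=v$, which gives the first
assertion. Since $e\J f\leq_{\L}t$, the second follows from stability and
Lemma~\ref{lem-basic}(a).
\end{proof}

\subsection{Classes within a $\D$-class}

\begin{prop}\label{prop-within}
Let $e$ be minimal for $x\in S$, and let $x=x_1,\ldots,x_n\in L_x$ represent the
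$\R$-classes in $D_x$. Then:
\begin{enumerate}[\rm (a)]
\item whenever $a\in X$ and $ax_i\R x_j$, there is $h_{a,i}\in H_e$ with
  $ax_i=x_jh_{a,i}$; if $\Gamma$ is the subgroup of $H_e$ generated by these
  elements, then $L_x=x_1\Gamma\cup\cdots\cup x_n\Gamma$;
\item if $R_x$ meets $\alpha$ classes of $\L^U$ and $xH_e$ meets $\beta$ of them,
  then $|R_x|=\alpha|xH_e|/\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{(a).} By Lemma~\ref{lem-basic}(c), $e$ is minimal for each $x_j$, so
$h_{a,i}$ exists by Proposition~\ref{prop-minimal}(a). Stability gives
$xh_{a,i}\L x_jh_{a,i}=ax_i\L x$, and hence $L_x\Gamma\subseteq L_x$. Conversely,
if $a_k\cdots a_1x\in L_x$, then every $a_j\cdots a_1x$ lies in $L_x$. By
induction on $j$, each lies in some $x_i\Gamma$.

\textbf{(b).} If $y=xs$ and $x=yt$ with $s,t\in S$, then right multiplication by
$s$ and by $t$ gives mutually inverse bijections between $L^U_x\cap R_x$ and
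$L^U_y\cap R_x$, by Lemma~\ref{lem-basic}(c). So these sets have a common size
$N$, and $|R_x|=\alpha N$. If $y\in xH_e$, then
$L^U_y\cap R_x\subseteq R_x\cap Se=xH_e$. Thus $|xH_e|=\beta N$.
\end{proof}

\section{Specific classes of semigroups}\label{sec-classes}

An instance of the \textit{orbit problem} consists of generators of a subgroup
$G$ of $S$ with identity $e$, and elements $x\in Se$ and $y\in U$. The task is to
find $|xG|$, and to find $g\in G$ with $xg=y$ or report that there is none. We may
assume that $ye=y$. In this section we solve this problem, and compute
$x^{\omega-1}$, in three settings.

We use the following reduction twice. Let $\pi$ be a computable function on $Ue$
that is constant on $\L^U$-classes, and such that $(z)\pi$ determines $(zg)\pi$
for each $g\in G$. The orbit of $(x)\pi$ under $G$ has at most $\kappa$ points.
Enumerating it gives a transversal and Schreier generators for the stabiliser
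$G_0$ of $(x)\pi$, and $|xG|=[G:G_0]\,|xG_0|$. If $y\in xG$, then
$(y)\pi=(xg)\pi$ for some $g$ in the transversal. For this $g$, we have $y\in xG$
if and only if $yg^{-1}\in xG_0$. At a cost polynomial in $\kappa$ and the number
of generators, we may therefore assume that
\begin{equation}\label{eq-reduced}
G\text{ stabilises }(x)\pi\quad\text{and}\quad (y)\pi=(x)\pi.
\end{equation}

\subsection{Subsemigroups of regular semigroups}\label{subsec-regular}

In \cite[Section 5.1]{EEMP}, $U$ is regular, and there are computable functions
$\lambda$ and $\rho$ with kernels $\L^U$ and $\R^U$. For each $x$ there is also a
homomorphism $\mu_x$ from the stabiliser of $L^U_x$ to a concrete group, such that
$(s)\mu_x=(t)\mu_x$ if and only if $xs=xt$. The value $(x'y)\mu_x$ is computable
for $y\H^Ux$, where $xx'x=x$.

Take $\pi=\lambda$ in \eqref{eq-reduced}. For $g\in G$, the value
$(g)\mu_x=(x'xg)\mu_x$ is then computable, and $xg=y$ if and only if
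$(y)\rho=(x)\rho$ and $(g)\mu_x=(x'y)\mu_x$. So the orbit problem becomes that of
finding the order of $(G)\mu_x$ and testing membership in it constructively.

To find $x^{\omega-1}$, square repeatedly until $t=x^{2^k}$ satisfies
$t\H^Ut^2$. If $(t)\mu_t$ has order $d$, then $x^{\omega-1}=x^{2^{k+1}d-1}$. This
takes $O(\log|S|)$ products.

\subsection{Transformation semigroups}

Let $U$ be the monoid $T_n$ of all transformations of $n$ points. The relations
$\R^U$ and $\L^U$ are equality of kernels and of images, and
$x^{\omega-1}=x^{2(n!)-1}$. The group $G$ acts faithfully on the image of $e$,
and the equation $xg=y$ prescribes $g$ on the image of $x$. The orbit problem is
thus a pointwise stabiliser computation, which the Schreier--Sims algorithm
performs in deterministic polynomial time \cite{Seress}.

\subsection{Matrices over semirings}

Let $K$ be a finite semiring with $0$ and $1$, given by its tables, such that
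$(K,+)$ is aperiodic. Examples are the Boolean semiring, finite distributive
lattices, truncated tropical semirings, and the natural numbers truncated at a
threshold.

\begin{prop}\label{prop-semiring}
If $U=M_n(K)$, then $x^{\omega-1}$ can be computed, and the orbit problem solved,
in deterministic time polynomial in $\kappa$ and the size of the input.
\end{prop}
\begin{proof}
The additive monoid of column vectors $M=eK^n$ is generated by the set $B$ of
right scalar multiples of the columns of $e$, and $|B|\leq n|K|$. The group $G$
acts on $M$ on the left by automorphisms. Since $M$ is commutative and aperiodic,
the rule $c\leq c+d$ defines a partial order on it. By induction along this order,
$M$ is generated by those elements that are not sums of other elements. These form
a $G$-invariant subset of $B$. Hence the largest $G$-invariant subset $B_0$ of $B$
generates $M$. We find $B_0$ by repeatedly deleting any vector that a generator
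of $G$ maps outside the current set.

A matrix $z\in Ue$ is determined by the vectors $zc$ with $c\in B_0$. Let
$(z)\pi$ be the partition of $B_0$ according to the value of $zc$. This function
has the properties required for \eqref{eq-reduced}. After that reduction, $G$
permutes the blocks of $(x)\pi$, and $xg=y$ says that $x(gc)=yc$ for all
$c\in B_0$. This is either impossible or prescribes the permutation of the blocks
induced by $g$. Also $|xG|$ is the order of the group induced on the blocks. The
Schreier--Sims algorithm answers both questions.

The argument also shows that every subgroup of $U$ acts faithfully on at most
$n|K|$ points. So $x^{\omega-1}=x^{2N-1}$ for $N=(n|K|)!\,|K|^{n^2}$, and this
power is found by repeated squaring.
\end{proof}

If addition is idempotent, then $\R^U$ and $\L^U$ can be tested in polynomial
time. Indeed, a vector $c$ lies in $xK^n$ exactly when it is the sum of those
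multiples $b$ of columns of $x$ that satisfy $b+c=c$, and the same holds for rows.

In general the test is NP-hard. Let $K=\{0,1,2\}$, with sums and products
truncated at $2$. Let $x$ be the incidence matrix of a set system, padded with
zeros so that it is square and has a zero column. Obtain $y$ by replacing that
column with the characteristic vector of the ground set. Then $x\R^Uy$ if and only
if the system has an exact cover.

\section{Algorithms}\label{sec-alg}

\subsection{Assumptions and the main theorem}

We assume that the following operations are available:
\begin{enumerate}[(I)]
\item multiplying two elements of $U$, and testing them for equality;
\item finding $x^{\omega-1}$, and hence $x^\omega$, for $x\in S$;
\item solving an instance of the orbit problem.
\end{enumerate}
A factorisation means a straight-line program, and we require (II) and (III) to
express the elements they find as straight-line programs in $x$ and in the
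generators of $G$, respectively. The \textit{cost} of an algorithm is the number
of operations and other elementary steps that it performs.

Operation (III) cannot simply be omitted. If an abelian group $G$ acts on a set
$\Omega$, then $G\cup\Omega\cup\{0\}$ is a commutative monoid with
$\Omega^2=\{0\}$, as in \cite{CI}. The submonoid generated by $G$ and one point of
$\Omega$ has $r=\ell=3$, and membership in it is membership in an orbit.

\begin{thm}\label{thm-main}
Let $S$ be an $m$-generated submonoid of an arbitrary finite monoid $U$. Consider
the following tasks:
\begin{itemize}
\item find representatives of the $\R$- and $\D$-classes, the partial order of
  the $\D$-classes, the regular $\D$-classes, and generators of a maximal
  subgroup in each of the latter;
\item decide whether a given $y\in U$ belongs to $S$, and if so factorise it;
\item decide whether two elements of $S$ are $\R$-, $\L$-, $\H$-, or
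  $\D$-related.
\end{itemize}
There are deterministic algorithms, using {\rm (I)--(III)}, with the following
properties.
\begin{enumerate}[\rm (a)]
\item The tasks are performed at a cost polynomial in $m$, $r$, and $\ell$.
\item If a test for $\R^U$ is also available, they are performed at a cost
  polynomial in $m$, $r$, and $\kappa$.
\item The idempotents of $S$ are listed at a cost polynomial in $m$, $r$, and
  $\ell$. The size of $S$ is found at a cost polynomial in $m$, $r$, and
  $|S/{\L}|$, and at a cost polynomial in $m$, $r$, and $\ell$ if a test for
  $\L^U$ is available.
\end{enumerate}
\end{thm}

By Section~\ref{subsec-regular}, every part of the theorem applies in the setting
of \cite{EEMP}. The rest of Section~\ref{sec-classes} gives the following running
times, where no operation is assumed.

\begin{cor}
The tasks in Theorem~\ref{thm-main} can be performed in deterministic time
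polynomial in:
\begin{enumerate}[\rm (a)]
\item $n,m,r,\kappa$, if $U=T_n$;
\item $n,|K|,m,r,\ell$, if $U=M_n(K)$ and $(K,+)$ is aperiodic;
\item $n,|K|,m,r,\kappa$, if $U=M_n(K)$ and addition in $K$ is idempotent.
\end{enumerate}
If $S\leq T_n$ is aperiodic, then membership can be decided in time polynomial in
$n$, $m$, and $\min\{|S/{\R}|,|S/{\L}|\}$.
\end{cor}

For the last assertion, run the algorithm and its dual in parallel.

The proof of the theorem occupies the rest of this section. A \textit{guide} is a
finite set $Q$ with a left action of the free monoid $X^*$, and a point $q_0\in Q$,
such that
\[
w\cdot q_0=w'\cdot q_0\quad\text{implies}\quad w\R^Uw'\qquad(w,w'\in X^*).
\]
If $\R^U$ can be tested, then the $\R^U$-classes that meet $S$ form a guide with
at most $r$ points, which is enumerated from $1$ by left multiplication. This is
our only use of that test. In the next two subsections we perform the tasks, given
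a guide, at a cost polynomial in $m$, $|Q|$, $r$, and $\kappa$. In
Section~\ref{subsec-blind} we construct a guide from (I)--(III) alone.

\subsection{The regular $\D$-classes}

\begin{prop}\label{prop-skeleton}
Given a guide $Q$, we can find, at a cost polynomial in $m$ and $|Q|$, idempotents
$e_1=1,e_2,\ldots,e_p$, one from each regular $\D$-class, and a frame at each of
them, such that $e_j<_{\J}e_i$ implies $j>i$.
\end{prop}
\begin{proof}
For all $q,q'\in Q$, use breadth-first search in $Q\times Q$ to find a word $w$
with $(w\cdot q_0,w\cdot q)=(q,q')$, if there is one. If $w^\omega w=w$, record the
pair $(w^\omega,q)$.

Every regular $\R$-class contains a recorded idempotent. To see this, let the word
$z$ represent an idempotent, and put $q=z\cdot q_0$ and $q'=z\cdot q$. The word $w$
found for $q,q'$ satisfies $w\R^Uz$ and $w^2\R^Uz^2=z$. So $w^\omega w=w$ by the
dual of Lemma~\ref{lem-basic}(c). Hence $w^\omega\R w\R^Uz$, and $w^\omega\R z$ by
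the dual of Lemma~\ref{lem-basic}(a).

Let $(e,q)$ be a recorded pair, with word $w$. Since $e\R w$ and $w\cdot q_0=q$,
\begin{equation}\label{eq-guide}
v\cdot q=v'\cdot q\quad\text{implies}\quad ve\R^Uv'e\qquad(v,v'\in X^*).
\end{equation}
For each $q'$ reachable from $q$, and each $q''$ reachable from $q'$, choose
shortest words with $v_1\cdot q=q'$ and $v_2\cdot q'=q''$. Put $c=v_1e$ and
$s=ev_2c$. If $s^\omega=e$, put $c$ in $C$, with $\ov c=s^{\omega-1}ev_2$. Then
$\ov cc=e$, and so $c\in L_e$. The choice $q''=q'=q$ shows that $e\in C$.

We check that $L_e\subseteq CH_e$. Let $t\in L_e$, and take words $v,v'$ with
$t=ve$ and $v't=e$. For $q'=v\cdot q$ and $q''=v'\cdot q'$, \eqref{eq-guide} gives
$c\R^Ut$ and $v_2c\R^Ue$. Thus $se=s\R^Ue$, so $s^\omega=e$ by the dual of
Lemma~\ref{lem-basic}(c), and $c\in C$. Since $c\ov cc=c$ and $c\R^Ut$, we have
$t=c(\ov ct)$. The element $\ov ct\in eSe$ is $\J$-above $t$, and so it lies in
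$H_e$. Hence $C$ is a frame.

Finally, Proposition~\ref{prop-frame}(b) allows us to compare the recorded
idempotents under $\leq_{\J}$. We keep one from each class and sort them.
\end{proof}

By Proposition~\ref{prop-frame} we now have generators of every $H_{e_i}$, and we
can test $t\geq_{\J}e_i$ and $t\J e_i$ for $t\in S$. When $t\J e_i$, we also obtain
an idempotent in $L_t$ and a link from it to $e_i$. In particular, we can test
$\L$ on regular elements.

\subsection{The global structure}

We maintain lists $F_1,\ldots,F_p$. Each member of $F_i$ is an idempotent
$f<_{\L}e_i$, stored with a link to the idempotent $e_j$ in its $\D$-class. By
stability, $j>i$. The lists are \textit{$k$-complete} if, for every $i$ and every
idempotent $g<_{\L}e_i$ in $D_{e_1}\cup\cdots\cup D_{e_k}$, there is $f\in F_i$
with $g\leq_{\L}f$. Empty lists are $1$-complete. Put
\[
V_k=\{t\in S:t>_{\J}e_k\}\quad(2\leq k\leq p),\qquad V_{p+1}=S.
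\]
We can test whether an element of $S$ lies in $V_k$.

\begin{algorithm}[ht]
\caption{Descend to a minimal idempotent}\label{alg-descend}
\begin{algorithmic}[1]
\item[\textbf{Input:}] $y\in U$ and the lists $F_1,\ldots,F_p$
\item[\textbf{Output:}] $z\in U$, an index $i$, and $u,v\in S$ with $z=yu$,
  $y=zv$, and $ze_i=z$
\State $z:=y$, $i:=1$, $u:=1$, $v:=1$
\While{some $f\in F_i$ fixes $z$}
  \State let $(u',v')$ be the stored link from $f$ to $e_j$
  \State $z\gets zu'$, $u\gets uu'$, $v\gets v'v$, $i\gets j$
\EndWhile
\State \Return $(z,i,u,v)$
\end{algorithmic}
\end{algorithm}

The three equations in the output of Algorithm~\ref{alg-descend} are preserved by
its loop. The loop runs fewer than $p\leq r$ times, because $i$ increases.

\begin{lem}\label{lem-descend}
Suppose that the lists are $(k-1)$-complete, and that $y\in V_k$ or $k=p+1$. Then,
in the output of Algorithm~\ref{alg-descend}, $e_i$ is minimal for $z$.
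\end{lem}
\begin{proof}
Suppose that an idempotent $g<_{\L}e_i$ fixes $z$. If $k\leq p$, then
$g\geq_{\J}z\R y>_{\J}e_k$. So in either case $g\in D_{e_j}$ for some $j<k$. Hence
$gf=g$ for some $f\in F_i$. This $f$ fixes $z$, and the loop would not have
stopped.
\end{proof}

Thus the lists allow us to enumerate the $\R$-classes in $V_k$. These in turn
supply the next entries of the lists, as shown in Algorithm~\ref{alg-main}.

\begin{algorithm}[ht]
\caption{Enumerate the $\R$-classes}\label{alg-main}
\begin{algorithmic}[1]
\item[\textbf{Input:}] $X$ and the output of Proposition~\ref{prop-skeleton}
\item[\textbf{Output:}] $p$-complete lists and $\R$-class representatives $\Reps$
\State $F_i:=\varnothing$ for all $i$
\For{$k=2,\ldots,p+1$}
  \State $\Reps:=\{(1,1)\}$
  \For{$(x,i)\in\Reps$, including pairs added below, and $a\in X$ with
       $ax\in V_k$}
    \State apply Algorithm~\ref{alg-descend} to $ax$, obtaining $z$ and an index
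      $j$
    \State add $(z,j)$ to $\Reps$, unless $z\in x'H_{e_j}$ for some
      $(x',j)\in\Reps$ \label{line-test}
  \EndFor
  \If{$k\leq p$}
    \For{$(x,i)\in\Reps$ and $a\in X$ with $ax\J e_k$}
      \State add to $F_i$ an idempotent, with its link, from each class
        $L_{axh}$, $h\in H_{e_i}$ \label{line-add}
    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop-main}
At the end of round $k$ of Algorithm~\ref{alg-main}, the set $\Reps$ contains
exactly one pair $(x,i)$ for each $\R$-class $R_x\subseteq V_k$, and $e_i$ is
minimal for $x$. If $k\leq p$, then the lists are $k$-complete. The total cost is
polynomial in $m$, $|Q|$, $r$, and $\kappa$.
\end{prop}
\begin{proof}
By induction, the lists are $(k-1)$-complete when round $k$ begins. By
Lemma~\ref{lem-descend}, $e_i$ is minimal for $x$ in every stored pair $(x,i)$, and
$e_j$ is minimal for $z$ in line~\ref{line-test}. By
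Proposition~\ref{prop-minimal}, that line therefore adds $z$ exactly when
$R_z=R_{ax}$ has no representative yet. If $at\in V_k$, then $t\in V_k$, and $t\R x$
implies $at\R ax$. Induction on the length of a word now shows that every
$\R$-class in $V_k$ is represented.

Let $k\leq p$, and let $g<_{\L}e_i$ be an idempotent in $D_{e_k}$. If an idempotent
$f$ satisfies $g<_{\L}f<_{\L}e_i$, then $f>_{\J}e_k$, and $(k-1)$-completeness
provides a member of $F_i$ above $f$ and hence above $g$. Otherwise,
Proposition~\ref{prop-cover} gives $t\in V_k$ and $a\in X$ such that $e_i$ is
minimal for $t$ and $at\L g$. By Proposition~\ref{prop-minimal}, $t=xh$ for some
$(x,i)\in\Reps$ and $h\in H_{e_i}$. Then $ax\R axh\L g$, so line~\ref{line-add} adds
an idempotent of $L_g$ to $F_i$. This proves $k$-completeness.

The classes in line~\ref{line-add} lie in $D_{e_k}\cap Se_i$, and they are strictly
below $L_{e_i}$ because $e_i\geq_{\J}x>_{\J}e_k$. They are regular, so they lie in
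distinct $\L^U$-classes by Lemma~\ref{lem-basic}(a), and there are at most $\kappa$
of them. We enumerate them as an orbit under the generators of $H_{e_i}$, using
Proposition~\ref{prop-frame}(c). A pair $(R_x,a)$ contributes to the lists in at
most one round. Thus the lists have at most $mr\kappa$ entries in total. As there
are $p\leq r$ rounds and $|\Reps|\leq r$, the cost is as stated.
\end{proof}

We now perform the tasks in Theorem~\ref{thm-main}, using the final lists and the
final set $\Reps$. The regular $\D$-classes and their maximal subgroups are already
known.

\subsubsection*{Membership and factorisation}

Apply Algorithm~\ref{alg-descend} to $y\in U$, obtaining $(z,i,u,v)$. Since $z=yu$
and $y=zv$, we have $y\in S$ if and only if $z\in S$. By Lemma~\ref{lem-descend} and
Proposition~\ref{prop-minimal}, this holds if and only if $z=xh$ for some
$(x,i)\in\Reps$ and $h\in H_{e_i}$, which (III) decides. In that case $x$ is the
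representative of $R_y$, so we can also test $\R$. Moreover $y=xhv$. The elements
$x$, $h$, and $v$ were obtained from $X$ by recorded operations, and this gives a
factorisation of $y$.

\subsubsection*{The $\D$-classes and their order}

Form the graph on $S/{\R}$ with edges $R_x\to R_{ax}$ for $a\in X$. As in
\cite[Section 5.5]{EEMP}, its strongly connected components are the $\D$-classes.
If $y=sxt$ and $x'$ is the representative of $R_t$, then $y\R sxx'$. Hence
$y\leq_{\J}x$ if and only if $R_y$ is reachable from $R_{xx'}$ for some
representative $x'$.

\subsubsection*{The relations $\L$ and $\H$}

Given $x,y\in S$, apply Algorithm~\ref{alg-descend} to $x$, obtaining $(z,i,u,v)$.
Then $y\L x$ if and only if $yuv=y$ and $yu\L z$. Paths from $R_z$ within its
component of the graph give representatives of the $\R$-classes in $D_z$, and these
lie in $L_z$ by stability. Proposition~\ref{prop-within}(a) and operation (III) then
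decide whether $yu\L z$. The relation $\H$ is the intersection of $\L$ and $\R$.
This completes the proof of Theorem~\ref{thm-main}(b).

\subsubsection*{Size and idempotents}

Suppose that $\L^U$ can be tested, and let $(x,i)\in\Reps$. If $y,y'\in R_x$ are
$\L^U$-related and $ya\in R_x$, then $y'a\in R_x$ by Lemma~\ref{lem-basic}(c). So
we can enumerate the $\L^U$-classes that meet $R_x$ by right multiplication, keeping
one element of $R_x$ from each. Those that meet $xH_{e_i}$ are enumerated using the
generators of $H_{e_i}$. There are at most $\ell$ classes in either case.
Proposition~\ref{prop-within}(b) gives $|R_x|$, and summing gives $|S|$. If $\L^U$
cannot be tested, apply the same argument with $S$ in place of $U$, using the test
for $\L$ above.

In the same way we find representatives $d\in R_{e_i}$ of the $\L$-classes in
$D_{e_i}$. These classes are regular, so there are at most $\ell$ of them. Let $c$
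range over the frame at $e_i$. By the Miller--Clifford theorem
\cite[Appendix A]{RS}, $R_c\cap L_d$ contains an idempotent if and only if
$dc\in H_{e_i}$. That idempotent is $c(dc)^{-1}d$.

\subsection{Computing without the Green's relations of $U$}\label{subsec-blind}

Since $\kappa\leq\ell$, parts (a) and (c) of Theorem~\ref{thm-main} follow from the
next proposition.

\begin{prop}\label{prop-guide}
Using {\rm (I)--(III)} alone, and without knowing $r$ or $\ell$, we can construct a
guide at a cost polynomial in $m$, $r$, and $\ell$.
\end{prop}

We need the universal traversal sequences of Reingold \cite[Section 5]{Reingold}.
Given $N$ and a permutation $\pi$ of $\{1,\ldots,D\}$, his algorithm produces, in
time polynomial in $N$ and $D$, a sequence of labels with the following property.
Take any connected $D$-regular undirected multigraph on $N$ vertices, with the edges
at each vertex labelled $1,\ldots,D$ so that an edge labelled $i$ at one end is
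labelled $(i)\pi$ at the other. Then the walk that follows the sequence from any
vertex visits every vertex.

Apply this to Schreier graphs, with labels for the generators of a group $G$ and
their inverses, and evaluate all prefixes of the sequences for all sizes up to $N$.
At polynomial cost we obtain a set $W_N(G)\subseteq G$ such that
$\alpha W_N(G)=\Omega$ for every point $\alpha$ of every transitive $G$-set $\Omega$
of size at most $N$.

\begin{proof}[Proof of Proposition~\ref{prop-guide}]
We run the following procedure for $N=1,2,4,\ldots$ until a run finishes.
\smallskip

\noindent\textbf{Arrows.}
We maintain a set $E$ of pairwise non-$\L$-related idempotents, initially $\{1\}$.
Thus $|E|\leq\ell$. Some pairs $(g,a)\in E\times X$, initially none, are stored as
\textit{arrows}. To store $(g,a)$ we require $t\in S$ with $gat=g$. Then $tga$ is an
idempotent $\L$-related to $ga$. We add it to $E$ unless $E$ already meets its
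$\L$-class. The \textit{target} of the arrow is the element $g'\in E$ with
$g'\L ga$, and $(ga,g'tg)$ is a link from $g$ to $g'$.

Let $f\in E$. For each $g$ reachable from $f$ by arrows, compose the links along a
shortest path to obtain a link $(u_g,v_g)$ from $f$ to $g$, with $u_f=v_f=f$. Let
$G_f\leq H_f$ be generated by $f$ and the elements $u_gav_{g'}$, where $g$ is
reachable from $f$ and $(g,a)$ is an arrow with target $g'$. Since
$u_ga=(u_gav_{g'})u_{g'}$, induction gives
\begin{equation}\label{eq-path}
fw\in G_fu_g\quad\text{whenever $w$ labels a path of arrows from $f$ to $g$.}
\end{equation}

\noindent\textbf{Pieces.}
If $f$ fixes $y\in S$, then $P(y,f)=\bigcup_g yG_fu_g$ is a subset of $R_y$
containing $y$. We call it a \textit{piece} with \textit{base} $y$. An element $z$
belongs to it if and only if $zg=z$ and $zv_g\in yG_f$ for some $g$ reachable from
$f$, which (III) decides. A piece is stored with the group and links current at that
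time, and does not change afterwards. Let $I$ be the union of the stored pieces,
initially empty.

If $1\notin I$, or $ay\notin I$ for some $a\in X$ and some base $y$, we start a
\textit{walk} from that element. If there is no such element, the run finishes. We
abandon the run if it stores more than $N$ pieces.
\smallskip

\noindent\textbf{Walks.}
A walk constructs elements $y_0,y_1,\ldots$ of $S\setminus I$, where $y_0$ is its
starting element. Step $i$ is as follows.
\begin{enumerate}[(1)]
\item Among the members of $E$ that fix $y_i$, choose $f_i$ minimal under
  $\leq_{\L}$.
\item Look for $h\in W_N(G_{f_i})$, an element $g$ reachable from $f_i$, and
  $a\in X$, such that $(g,a)$ is not an arrow and $y_ihu_ga\notin I$. If there are
  none, store $P(y_i,f_i)$ and end the walk. Otherwise put $s_i=hu_ga$ and
  $y_{i+1}=y_is_i$.
\item For each $j\leq i$, put $s=s_j\cdots s_if_j\in f_jSf_j$ and test whether
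  $s^\omega$ fixes $y_j$. If it does for some $j$, add an idempotent or an arrow as
  described below, and end the walk.
\end{enumerate}

Suppose that the test in (3) succeeds. If $s^\omega\neq f_j$, then
$s^\omega<_{\L}f_j$. By the choice of $f_j$, no member of $E$ is $\L$-related to
$s^\omega$, and we add $s^\omega$ to $E$. If $s^\omega=f_j$, then $s_jt=f_j$ for
$t=s_{j+1}\cdots s_if_js^{\omega-1}$. Writing $s_j=hu_ga$ as in (2), we obtain
\[
ga(thu_g)=v_gh^{-1}(s_jt)hu_g=g,
\]
and we store the new arrow $(g,a)$.

A walk has at most $\ell$ steps. Indeed, among $y_0,\ldots,y_\ell$ there would be two
elements $y_j\L^Uy_{i+1}$ with $j\leq i$. Then $f_j$ fixes $y_{i+1}$, so
$y_js=y_{i+1}\L^Uy_j$, and the test succeeds by Lemma~\ref{lem-basic}(c). Each walk
adds an idempotent, an arrow, or a piece. A run therefore has at most
$\ell+m\ell+N+1$ walks, and its cost is polynomial in $m$, $\ell$, and $N$.
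\smallskip

\noindent\textbf{A run with $N\geq\max\{r,\ell\}$ finishes.}
We show by induction that every stored piece is a whole $\R$-class. Suppose that
$P(y,f)$ is being stored. Since $y\notin I$, the inductive hypothesis gives
$R_y\cap I=\varnothing$. Let $w$ be a word with $yw\in R_y$. If $w$ labels a path of
arrows from $f$, then $yw\in P(y,f)$ by \eqref{eq-path}.

Otherwise $w=w_1aw_2$, where $w_1$ labels a path from $f$ to some $g$ and $(g,a)$ is
not an arrow. By \eqref{eq-path}, $yw_1=yhu_g$ with $h\in G_f$. Both $yhu_ga$ and
$yh$ lie in $R_y$, so $u_gat$ fixes $yh$ for some $t\in S$. The group $G_f$ acts
transitively on the at most $\ell$ classes of $\L^U$ that meet $yG_f$. Hence
$yh'\L^Uyh$ for some $h'\in W_N(G_f)$. Now $u_gat$ also fixes $yh'$, so $yh'u_ga$
lies in $R_y$ and therefore outside $I$. The search in (2) would then have succeeded,
a contradiction. Thus the pieces are distinct $\R$-classes, and there are at most
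$r\leq N$ of them.
\smallskip

\noindent\textbf{Any finished run gives a guide.}
Let $Q$ be the set of stored pieces, and let $q_0$ be a piece containing $1$. For
$a\in X$ and a piece $P$ with base $y$, let $a\cdot P$ be a piece containing $ay$.
Every piece lies within an $\R$-class, whatever the value of $N$. By induction on
length, every word $w$ is $\R$-related to the base of $w\cdot q_0$. So $Q$ is a
guide, and $|Q|\leq N<2\max\{r,\ell\}$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Examples}\label{sec-examples}

The first example shows that $\ell$ can be exponentially larger than $r$ and
$\kappa$. Together, the four examples rule out four natural strengthenings of
Theorem~\ref{thm-main}(b): the first three unless $\mathrm{P}=\mathrm{NP}$, and the
last unconditionally.

\subsection*{Many images, and the size of a semigroup}

Take a graph on $\{1,\ldots,k\}$ with at least one edge. Let $\mathcal B$ consist of
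the sets $\{i\}$ for the vertices $i$ and the sets $\{0,i,j\}$ for the edges $ij$.
For $0\leq i\leq k$, define a transformation $s_i$ of
$\mathcal B\times\{-1,0,\ldots,k\}$ by
\[
(B,q)s_i=\begin{cases}
(B,q)&\text{if }q>i,\\
(B,i)&\text{if }q\leq i\text{ and }i\in B,\\
(B,-1)&\text{otherwise.}
\end{cases}
\]

\begin{prop}
The monoid $S$ generated by $s_0,\ldots,s_k$ is a band with $r\leq k+2$, $\kappa=1$,
and $\ell=|S|=2^{k+1}-\nu\geq2^k$, where $\nu$ is the number of vertex covers of the
graph.
\end{prop}
\begin{proof}
We have $s_js_i=s_i$ for $j\leq i$. So every element is the product $s_A$ of the
$s_i$ with $i\in A$, in decreasing order, for some $A\subseteq\{0,\ldots,k\}$. Put
$\max\varnothing=-1$. If $\max A'\leq\max A$, then $s_{A'}s_A=s_A$. Hence $S$ is a
band, and elements with the same maximum are $\R$-related. If in addition
$s_{A'}\L^Us_A$, then $s_{A'}=s_{A'}s_A=s_A$. Thus $\ell=|S|$.

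The element $s_A$ leaves $(B,q)$ unchanged if $q>\max A$, and otherwise maps it to
$(B,\max(A\cap B))$. So $s_A$ determines $A\setminus\{0\}$. For $0\notin A$, we have
$s_A=s_{A\cup\{0\}}$ exactly when $A$ meets every edge.
\end{proof}

On these monoids the main algorithm of \cite{EEMP} and its dual take at least $2^k$
steps, whereas Theorem~\ref{thm-main}(b) gives time polynomial in $k$. Counting vertex
covers is $\#\mathrm{P}$-complete \cite{Valiant}. So finding $|S|$ is
$\#\mathrm{P}$-hard even when $\kappa=1$ and $r$ is at most the degree.

\subsection*{Three $\R$-classes}

In the next two examples, $C_1,\ldots,C_n$ are the non-empty clauses of an instance
of 3-SAT in $k$ variables. The first shows that $\kappa$ cannot be omitted from the
bound.

\begin{prop}
Membership is NP-hard for transformation monoids with $r=3$.
\end{prop}
\begin{proof}
The points are the triples $(j,\alpha,b)$, where $1\leq j\leq n$, $\alpha$ is an
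assignment to the variables of $C_j$, and $b\in\{0,1\}$. The group
$G=(\mathbb Z/2\mathbb Z)^k$ acts by translating $\alpha$. Define
\[
(j,\alpha,b)a=(j,\alpha,C_j(\alpha)),\qquad (j,\alpha,b)c=(j,0,0),\qquad
(j,\alpha,b)y=(j,0,1),
\]
where $C_j(\alpha)$ is the truth value of the clause. Let $S$ be generated by $a$,
$c$, and $k$ generators of $G$.

The kernel of a word is equality of $j$ if the word contains $c$. It is equality of
$(j,\alpha)$ if the word contains $a$ but not $c$, and it is trivial otherwise. So
every $s\in S$ has the same kernel as $s^2$, and hence $s\R s^\omega$. By the dual of
Lemma~\ref{lem-basic}(a), the $\R$-classes correspond to the three kernels.

Suppose that $y\in S$. Since $sc=c$ for all $s\in S$, we have $y=cw$ for a word $w$
that contains $a$ but not $c$. The sum of the translations preceding the last $a$ in
$w$ satisfies every clause. Conversely, if $g\in G$ is a satisfying assignment, then
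$y=cgag$.
\end{proof}

\subsection*{Few $\D$-classes}

The number $r$ cannot be replaced by the number of $\D$-classes. NP-hardness for bands
is due to Beaudry \cite{Beaudry}. We need it with a bound on the number of classes.

\begin{prop}
Membership is NP-hard for bands of transformations in which the number of
$\D$-classes is at most the degree.
\end{prop}
\begin{proof}
The points are the triples $(j,q,b)$ with $1\leq j\leq n$, $0\leq q\leq k$, and
$b\in\{0,1\}$. For $1\leq i\leq k$ and $\epsilon\in\{0,1\}$, let $t_{i,\epsilon}$ leave
$(j,q,b)$ unchanged if $q\geq i$, and map it to $(j,i,b')$ otherwise. Here $b'=1$
exactly when $b=1$ or the value $\epsilon$ of variable $i$ satisfies $C_j$. Let $c$
and $y$ map $(j,q,b)$ to $(j,0,0)$ and $(j,k,1)$, respectively, and let $S$ be
generated by $c$ and the $t_{i,\epsilon}$.

For words $w,w'$ without $c$, we have $ww'=w$ if the largest index $i$ in $w'$ is at
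most that in $w$. For words containing $c$, we have $ww'=w'$. Hence $S$ is a band with
at most $k+2$ classes of $\D$. If $y\in S$, then $y=cw$, where we may take the indices
in $w$ to be strictly increasing. Then $w$ describes a partial assignment satisfying
every clause. Conversely, a satisfying assignment $(\epsilon_1,\ldots,\epsilon_k)$
gives $y=ct_{1,\epsilon_1}\cdots t_{k,\epsilon_k}$.
\end{proof}

\subsection*{The test for $\R^U$}

\begin{prop}
Consider a deterministic membership algorithm that accesses elements only through
{\rm (I)--(III)}. For every $k\geq1$, there is an input with $m=2k+1$, $r\leq3k+4$,
and $\kappa=1$ on which it performs at least $2^k$ operations.
\end{prop}
\begin{proof}
Let $M$ be the set of binary words of length at most $k$. Define $u\circ v=v$ if
$|v|\geq|u|$, and otherwise obtain $u\circ v$ by overwriting the last $|v|$ letters of
$u$ with $v$. Then $M$ is a band whose identity is the empty word $\varepsilon$, and
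it is generated by the $2k$ words $0^i$ and $10^{i-1}$, $1\leq i\leq k$. Let $[v]$ be
the integer with binary expansion $v$. Put $B=\{0,1\}^k$ and
$A=\mathbb Z/2^{k+2}\mathbb Z$.

For $\sigma\in B\cup\{\infty\}$, define a monoid on
$(M\times A)\cup(M\times A\times B)\cup\{0\}$. Here $M\times A$ is the direct product,
$0$ is a zero, and
\begin{gather*}
(u,\alpha)(v,\beta,q)=(u\circ v,\alpha+\beta,q),\qquad
(v,\beta,q)(u,\alpha)=(v,\alpha+\beta,q\circ u),\\
(u,\alpha,q)(v,\beta,q')=\begin{cases}
(u,\alpha+\beta,q')&\text{if }q\circ v=\sigma,\\
0&\text{otherwise.}
\end{cases}
\end{gather*}
Associativity follows from that of $\circ$. For $\sigma=\infty$, call this monoid
$U_\infty$. For $\sigma\in B$, obtain $U_\sigma$ by identifying $(v,\alpha,q)$ with
$(v',\alpha',q)$ whenever $|v|=|v'|$, neither word is a suffix of $\sigma$, and
$\alpha+[v]=\alpha'+[v']$. This is a congruence. Right multiplication clearly respects
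it, and left multiplication by a triple sends both elements to $0$. Left multiplication
by a pair preserves $[v]-[v']$, and keeps $v$ and $v'$ as suffixes.

Let $S_\sigma\leq U_\sigma$ be generated by $z=(\varepsilon,1,0^k)$ and the pairs
$(u,0)$, where $u$ is a generator of $M$. Put $y=(\varepsilon,1+2^{k+1},0^k)$. Every
triple in $S_\infty$ has middle entry $1$, so $y\notin S_\infty$. For $\sigma\in B$,
\[
(v,\alpha,q)(\sigma,0)z(q',0)=(v,\alpha+1,q').
\]
So $S_\sigma$ contains all triples, including $y$, and triples with the same first
entry are $\R$-related. After the identifications, the triples form at most two
$\R$-classes for each length of $v$. The pairs in $S_\sigma$ form $k+1$ further classes,
and so $r\leq3k+4$. Each element of a maximal subgroup $H_e$ of $S_\sigma$ is the product
of $e$ and a central unit $(\varepsilon,\alpha)$ of $U_\sigma$. Hence $\kappa=1$.

Run the algorithm on $S_\infty$ and $y$. Every element it constructs is $0$, a pair
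$(u,0)$, or a triple with middle entry $1$ or $1+2^{k+1}$. Distinct elements of these
forms remain distinct in every $U_\sigma$, since $|[v]-[v']|<2^k$. A product of two of
them, or an application of (II), has the same result in $U_\sigma$ as in $U_\infty$ for
all but at most one $\sigma\in B$. The subgroups of $S_\infty$ are trivial, so (III)
amounts to an equality test. Thus there is $\sigma\in B$ for which the first $2^k-1$
operations have the same outcomes on $S_\sigma$ as on $S_\infty$. The correct answers
differ, so the algorithm cannot have stopped on $S_\sigma$ by then.
\end{proof}

\end{document}
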